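\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bits}{\{0,1\}^d}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for One-Round Similarity Join\\ and Local Isoperimetry on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the overhead needed by $p$ processors that find, in one round, the pairs at Hamming distance at most $r$ among $n$ points of $\bits$. For $p=n^\gamma$, Beame and Rashtchian placed it roughly between $d^{\gamma r/2}$ and $d^{\lceil r/2\rceil}$ and asked for the gap to be closed. We show that the correct exponent is $\gamma r$ when $\gamma\le 1/2$. When $\gamma>1/2$, it is $r/2$ for even $r$ and $\lfloor r/2\rfloor+\gamma$ for odd $r$. Our bounds match up to a factor $2^{O(r)}$ for every $r$, every $n$ in the range of their lower bound, and every $p\le n/\log_2 n$. For smaller $n$ and fixed $r$ they match up to polylogarithmic factors, except when $r\ge3$ is odd and $p>\sqrt{nd^r}$. The main tool is an edge-isoperimetric inequality for sets that are only assumed to be small inside each Hamming ball.
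\end{abstract}

\section{Introduction}

A similarity join reports the pairs in a dataset that lie within a given distance. We consider $n$ points of $\bits$, a Hamming distance threshold $r$, and $p$ processors that communicate once. Each point is routed without knowledge of the others, and a close pair is found if some processor receives both of its points. The \emph{overhead} is the expected maximum load divided by $n/p$.

Beame and Rashtchian~\cite{BR} introduced this measure. Suppose for now that $r$ is fixed, $p=n^\gamma$, and $d^{r\log_2 d}\le n\le 2^{d^{o(1)}}$. They gave an algorithm with overhead at most $d^{\lceil r/2\rceil}$ and a lower bound of $d^{\gamma r/2-o(1)}$, improved to $d^{\gamma r-o(1)}$ when $\gamma r\le1$. Their first open question asks for the truth. We show that the optimal overhead is $d^{\,\xi+o(1)}$, where
\[
\xi=\min\bigl\{\gamma r,\ \lfloor r/2\rfloor+\gamma\,(r\bmod 2)\bigr\}.
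\]
Thus both of their bounds can be improved, and the behavior changes at $p=\sqrt n$. Theorem~\ref{main} gives the overhead up to a factor $2^{O(r)}$, including a logarithmic term that appears only for odd $r$.

The algorithms in~\cite{BR} use sets that are small enough to fit on a processor. However, only the intersection of a set with the input has to fit, and a large random subcube has a small intersection with any fixed input. This makes subcubes optimal for $p\le\sqrt n$. With more processors, Hamming balls are optimal for even $r$, and products of balls and subcubes are optimal for odd $r$.

For the lower bound, we note that an algorithm of low overhead must assign to some processor a set that spans many close pairs but has few points in most balls of a certain radius. We bound the number of close pairs in such a set. The proof smooths the set to obtain a potential function, and then splits the edges of the cube according to how fast the potential changes along them.

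\subsection*{Related Work}

The closest work is~\cite{BR}, which builds on the MapReduce algorithms of Afrati et al.~\cite{fuzzy,anchor}. We take from~\cite{BR} the model, the covering by random balls, and the use of subsampled balls as hard inputs. We know of no later improvement of their bounds. Hu, Tao and Yi~\cite{HTY} and McCauley and Silvestri~\cite{MS} give output-sensitive joins that use several rounds and data-dependent routing. Rashtchian, Sharma and Woodruff~\cite{RSW} give a one-round algorithm for set similarity.

Our random subcubes are the bit-sampling hash of Indyk and Motwani~\cite{IM}, and subcubes are also used in~\cite{fuzzy}. Hashing to parities of random sets of coordinates is a standard sketch for Hamming distance~\cite{KOR}. To bound the largest bucket we use the down-shifting of Alon~\cite{Alon} and Frankl~\cite{Frankl}. We also use a norm inequality proved by Bonami's tensorization method~\cite{Bonami}; it is related to the hypercontractive inequality of Nair and Wang for the erasure channel~\cite{NW}.

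Rashtchian and Raynaud~\cite{RR} and Kirshner and Samorodnitsky~\cite{KS} bound the number of close pairs in a set of given size. Products of balls and subcubes appear in~\cite{RR} as extremal examples for odd $r$. Bollob\'as, Lee and Letzter~\cite{BLL} bound the largest eigenvalue of a set of given size. These results do not apply directly here, since a processor may be responsible for a $1/p$ fraction of the whole cube. For small $n$ we use a theorem of Sa\u{g}lam~\cite{Saglam} on walks, which he also applied to distances in the cube.

\section{Similarity Graphs, Edge-Coverings, and Overhead}

The graph $\Gamma_{\le r}$ joins points of $\bits$ at distance at most $r$, and $\Gamma_r$ joins points at distance exactly $r$. Our results hold whether or not $\Gamma_{\le r}$ is given loops.

\begin{definition}[\cite{BR}]
A random tuple $(A_1,\dots,A_p)$ of subsets of $\bits$ is a \emph{$(p,\delta)$-edge-covering} if, for every $n$-set $S$, in expectation at least a $\delta$ fraction of the edges of $\Gamma_{\le r}[S]$ lie inside some $A_i$. Its \emph{overhead} is
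\[
\max_{|S|=n}\ \frac pn\,\E\max_i|A_i\cap S|.
\]
The minimum overhead is $f_{\le r}(n,d,p,\delta)$. Using $\Gamma_r$ instead defines $f_r(n,d,p,\delta)$.
\end{definition}

Throughout, $f$ denotes either of these two quantities, $2\le p\le n\le 2^d$, and $t=\lfloor r/2\rfloor$. We write $B(d,j)$ for the size of $\Ball(x,j)$, so $B(d,j)\le(ed/j)^j$ for $1\le j\le d$. A \emph{$\rho$-random} set $I\subseteq[d]$ contains each coordinate independently with probability $\rho$, and $x_{\bar I}$ is the restriction of $x$ to the remaining coordinates. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Our Results}

Let $R\le d$ be the largest integer with $B(d,R)\le n$, and let $Q=d/R$. Define
\[
N=\Bigl(\frac dr\Bigr)^r\frac np,\qquad J=\min\{R,\lfloor\ln N\rfloor\},\qquad \beta=N^{1/J},\qquad m=\beta J,\qquad \eta=\frac{dJ}{m^2},
\]
\[
k=J\cdot\min\Bigl\{1,\frac b{\ln(e+\eta)}\Bigr\},\qquad\text{where }
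b=\begin{cases}\ln\beta& r\text{ even},\\ \min\{r,\ln\beta\}& r\text{ odd}.\end{cases}
\]
Informally, $N$ is the load, $J$ is the radius of the hardest input ball, and $m$ and $k$ are the best subcube dimension and ball radius for an algorithm. Put
\[
F_1=\Bigl(\frac dm\Bigr)^r,\qquad F_2=\Bigl(\frac dk\Bigr)^{t}\Bigl(\frac dm\Bigr)^{r-2t},\qquad F=\min\{F_1,F_2\}.
\]

\begin{theorem}\label{main}
For each $0<\delta<1$ there is a constant $C_\delta$ such that, for all sufficiently large $d$, all $r\ge1$, all $n\ge d^{r\log_2d}$ and all $p$,
\[
C_\delta^{-r}\,F\ \le\ f\ \le\ C_\delta^{\,r}\,F\cdot\max\Bigl\{1,\frac{p\log_2p}{n}\Bigr\}.
\]
For $\delta=1$ the same holds with an additional factor $\log d$ in the upper bound.
\end{theorem}

\begin{corollary}\label{cor}
If moreover $\delta<1$ and $p=n^\gamma$ for a fixed $0<\gamma<1$, then up to a factor $C_{\gamma,\delta}^{\,r}$,
\[
f=\begin{cases}
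Q^{\gamma r}&\gamma\le1/2,\\
Q^{r/2}&\gamma>1/2,\ r\text{ even},\\
Q^{t+\gamma}\bigl(1+\frac{\ln Q}{r}\bigr)^{t}&\gamma>1/2,\ r\text{ odd}.
\end{cases}
\]
\end{corollary}

For comparison, the upper bound of~\cite{BR} is $O\bigl((2d/\log_d(n/p))^{\lceil r/2\rceil}+\log p\bigr)$ for fixed $\delta$. The lower bound is $(c_\delta/r)^r(d/\log_d^2n)^{\gamma r/2}$, or $(c_\delta/r)^r(d/\log_dn)^{\gamma r}$ if $\gamma r\le1$. It assumes the same condition on $n$ as Theorem~\ref{main}, and also $r\le\sqrt{d/2}$.\footnote{The proof in~\cite{BR} uses $R=\Theta(\log_dn)$, which holds when $\log n\le d^{1-\Omega(1)}$. For larger $n$ that lower bound should be read with $R$ in place of $\log_dn$. For example, if $n=2^d$, $r=1$ and $p=2^{d/2}$, two partitions into subcubes give overhead $2$.}

For smaller inputs it matters that radii are integers. Call $j$ \emph{admissible} if $j\ge r$ and $j$ is even whenever $r$ is even. Let
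\[
\nu=\log_dn,\qquad\gamma=\log_np,\qquad P_j=p\min\{1,d^j/n\},\qquad G=\max_{j\text{ admissible}}P_j^{\,r/(r+j)}.
\]
A tilde hides a factor $(\log d)^{O(r)}$ and constants depending on $r$ and $\delta$.

\begin{theorem}\label{small}
Fix $r\ge1$ and $0<\delta\le1$. Let $n$ be sufficiently large, with $n\le d^{r\log_2d}$.
\begin{enumerate}[(a)]
\item If $r$ is even, then $f=\tilde\Theta(\min\{G,d^{r/2}\})$.
\item If $r=1$, or if $r$ is odd and $p\le\sqrt{nd^r}$, then $f=\tilde\Theta(G)$.
\item If $r\ge3$ is odd and $p>\sqrt{nd^r}$, then $\tilde\Omega(d^{\,t+\gamma-C_r/\nu})\le f\le\tilde O(d^{\,t+\gamma+C_r/\nu})$, where $C_r$ depends only on $r$.
\end{enumerate}
\end{theorem}

For example, the all-pairs algorithm of~\cite[Section 2]{BR}, which has overhead $O(\sqrt p)$ and makes no errors, is nearly optimal for all $n\le d^r$. Part (c) determines the exponent of $d$ only when $\nu\to\infty$.

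The following estimates and Corollary~\ref{cor} are verified in Appendix~\ref{params}.

\begin{proposition}\label{facts}
Under the hypotheses of Theorem~\ref{main}:
\begin{enumerate}[(P1)]
\item $d/r\ge\log_2^2d$, $Q^r\le e^R$ and $(d/r)^r\le e^{2J}$. In particular $J/r\to\infty$ as $d\to\infty$.
\item $Q^R\le n\le(eQ)^{R+1}$.
\item $e\le\beta\le e^5d/J\le d/r$ and $e+\eta\le d/r$. If $\beta>e^2$, then $J=R$.
\item $r/2\le k\le J$, $k\ln(ed/k)\le5\ln N$, and $e^{-5r}\le F\le(2d/r)^r$.
\end{enumerate}
\end{proposition}

\section{Randomized Edge-Coverings using Subcubes, Balls, and Parities}

We first reduce the problem to bounding the largest bucket, and then analyze particular buckets.

\subsection*{General Bucket Schemes}

For $L,Z\ge1$, an \emph{$(L,Z)$-scheme} is a random finite family of subsets of $\bits$, called buckets, with three properties. Any two points within distance $r$ share a bucket with probability at least $1/3$. Each point lies in at most $L$ buckets in expectation. For every $n$-set $S$ we have $\E\max_D|S\cap D|\le Z$, where $D$ ranges over the buckets.

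\begin{lemma}\label{scheme}
An $(L,Z)$-scheme gives $f\le C\tau\bigl(L+Z\,\frac{p\log_2p}n\bigr)$, where $\tau=\bigl\lceil3\min\{\ln\frac1{1-\delta},\,r\ln\frac{ed}r\}\bigr\rceil$.
\end{lemma}

\begin{proof}
The union of $\tau$ independent copies misses a given close pair with probability at most $e^{-\tau/3}$. This is at most $1-\delta$ or at most $1/B(d,r)$. In the second case, add every missed pair as a new bucket. The resulting family has parameters $(\tau L+1,\tau Z+2)$ and covers each close pair with probability at least $\delta$.

Give each bucket to an independent uniformly random processor. Condition on the buckets, and let $z=\max_D|S\cap D|$ and $\mu=\sum_D|S\cap D|/p$. Each load $X_i$ satisfies $\E e^{X_i/z}\le e^{(e-1)\mu/z}$, so $\E\max_iX_i\le(e-1)\mu+z\ln p$ by Jensen's inequality. Now average over the buckets.
\end{proof}

\subsection*{Subcubes}

The \emph{subcube scheme} makes $L=\lceil\rho^{-r}\rceil$ independent trials. Each trial picks a $\rho$-random set $I$ and uses the subcubes $\{x:x_{\bar I}=w\}$ as buckets. A close pair shares a bucket in a given trial with probability at least $\rho^r$.

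\begin{lemma}\label{shift}
For every $n$-set $S$, every $a\ge0$, and a $\rho$-random $I$,
\[
\E\max_w|\{x\in S:x_{\bar I}=w\}|\le\sum_{j<a}\binom dj\rho^j+n\rho^a.
\]
In the setting of Theorem~\ref{main}, if $\rho=\alpha/Q$ with $1\le\alpha\le Q$, the expectation is at most $(C\alpha)^R$.
\end{lemma}

\begin{proof}
The down-shift in direction $i$ sets $x_i=0$ for each point $x$ of a set, unless the resulting point is already in the set. Let $S^*$ be obtained from $S$ by shifting in directions $1,\dots,d$ in turn. Shifts preserve size and inclusion. If $S'\subseteq S$ is constant outside $I$, then $(S')^*$ is zero outside $I$. Hence $|S'|$ is at most the number of $y\in S^*$ supported in $I$. This number does not depend on $w$, and its expectation is $\sum_{y\in S^*}\rho^{|y|}$. The first claim follows.

For the second, take $a=R+1$. The sum is at most $\sum_{j\le R}(\alpha R)^j/j!\le(e\alpha)^R$. By (P2), $n\rho^{R+1}\le(e\alpha)^{R+1}$, and $\alpha\le Q\le e^R$.
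\end{proof}

\subsection*{Products of Balls and Subcubes}

The \emph{ball scheme} has parameters $\rho$ and an integer $\kappa\ge0$. For even $r$ it makes one trial, with $\rho=0$ and $I=\emptyset$. For odd $r$ it makes $\lceil2/\rho\rceil$ trials, each with a $\rho$-random $I$, and it discards a trial if $|I|>2\rho d+1$. In a trial, each $z\in\{0,1\}^{\bar I}$ becomes a center independently with probability $1/B(|\bar I|,\kappa)$. A center $z$ has the bucket
\[
D_z=\{x:\dist(x_{\bar I},z)\le\kappa+t\}.
\]

If the restrictions of two points to $\bar I$ are within distance $2t$, they have a midpoint within distance $t$ of both. With probability at least $1-1/e$ there is a center within distance $\kappa$ of this midpoint, and its bucket contains both points. For odd $r$, any given coordinate lies in $I$ and the trial is kept with probability at least $\rho/2$, by Markov's inequality. So in both cases a close pair is covered with probability at least $1/3$.

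Let $\Lambda=(2ed/(\kappa+t))^t$, with $\Lambda=1$ if $t=0$. For $d'\le d$ and $i<d$ we have $B(d',i+1)\le\frac{2d}{i+1}B(d',i)$. Hence $B(d',\kappa+t)\le\Lambda B(d',\kappa)$ when $\kappa+t\le d$, and
\begin{equation}\label{ball}
L\le\Lambda\ \ (r\text{ even}),\qquad L\le3\Lambda/\rho\ \ (r\text{ odd}),\qquad|D_z|\le2^{2\rho d+1}\Lambda B(d,\kappa).
\end{equation}

\begin{lemma}\label{mixed}
In the setting of Theorem~\ref{main}, let $r$ be odd and let $Q$ exceed a suitable absolute constant. Let $\rho=\alpha/Q$ with $1\le\alpha\le\sqrt Q$, and let $\kappa\le R/12$. Then in one trial,
\[
\E\max_z|S\cap D_z|\le(Q/\alpha^2)^{3\kappa}(C\alpha)^R,
\]
where the maximum is over the centers.
\end{lemma}

\begin{proof}
A bucket is a union of at most $B(d,\kappa+t)\le e^RQ^{\kappa+t}\le e^{2R}Q^\kappa$ subcubes. If $\alpha\le Q^{1/3}$, then $Q\le(Q/\alpha^2)^3$, and Lemma~\ref{shift} suffices.

Otherwise write $\alpha=Q^{1/s}$ with $2\le s\le3$, and put $q=s+5/\ln Q$. Let $g(z)=\sum_{x\in S}\rho^{\dist(x_{\bar I},z)}$, so that $|S\cap D_z|\le\rho^{-\kappa-t}g(z)$. Proposition~\ref{norm} in the appendix gives
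\[
\E\sum_{z\in\{0,1\}^{\bar I}}g(z)^q\le(1+C/Q)^dn^{q/s}.
\]
In a trial that is kept, $|\bar I|\ge d/2$, so each $z$ is a center with probability at most $(2\kappa/d)^\kappa\le Q^{-\kappa}$. Bounding the maximum by the $\ell_q$ norm,
\[
\E\max_z|S\cap D_z|\le\rho^{-\kappa-t}\,Q^{-\kappa/q}\,e^{CR}\,n^{1/s}.
\]
Here $\rho^{-\kappa}=(Q/\alpha)^\kappa$, $\rho^{-t}\le e^R$, $Q^{-1/q}\le C/\alpha$, and $n^{1/s}\le(e\alpha)^{R+1}$. The product is at most $(Q/\alpha^2)^\kappa(C\alpha)^R$.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{main}}

Let $N_0=\max\{1,n/(p\log_2p)\}$. Since $\log_2p\le d\le(d/r)^r$, we have
\begin{equation}\label{N0}
N/N_0\le(d/r)^{2r}\le e^{4J}.
\end{equation}
By Lemma~\ref{scheme} it is enough to find a scheme with $L\le C^rF$ and $Z\le C^rFN_0$. Fix a small absolute constant $\eps$, and then a large absolute constant $\beta_0\ge\eps^{-2}$. We give three constructions.

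\paragraph{1. If $r$ is even or $\beta\le\beta_0$, we achieve $F_2$.}
We use the ball scheme and bound $Z$ by the size of a bucket. The choices of $\rho$ below apply only to odd $r$.

Suppose $N_0\ge\sqrt N$. Take $\kappa=\lfloor k/40\rfloor$ and $\rho=J/(40d)$. By (P4) and $k\le J\le\ln N$,
\[
2^{2\rho d}B(d,\kappa)\le N^{1/20+(5+\ln40)/40}\le N_0.
\]
Also $\Lambda\le C^r(d/k)^t$, and for odd $r$ we have $1/\rho\le40\beta_0d/m$. Since $d/m\ge e^{-5}$, the bounds~\eqref{ball} give $L\le C^rF_2$ and $Z\le C^rF_2N_0$.

Suppose $N_0<\sqrt N$. Then $N\le(d/r)^{4r}$ by~\eqref{N0}. The function $x\ln(ed/x)$ increases on $(0,d]$, so (P4) gives $k\le40r$. Take $\kappa=0$ and $\rho d=\frac14\log_2(d/r)$. Again $\Lambda\le C^r(d/k)^t$. For odd $r$ we have $m\le4\beta_0r\ln(d/r)$, so both $1/\rho$ and $2^{2\rho d}=\sqrt{d/r}$ are at most $Crd/m$. Thus $L,Z\le C^rF_2$.

\paragraph{2. If $\beta>\beta_0$, we achieve $F_1$.}
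Now $J=R$ and $N=\beta^R$. Use the subcube scheme with $\alpha=\eps\beta\in[1,Q]$ and $\rho=\alpha/Q=\eps m/d$. Then $L\le C^rF_1$, and also $L\le2Q^r\le2e^R$. Summing Lemma~\ref{shift} over the trials gives $Z\le2e^R(C\eps)^RN$. For small $\eps$ this is at most $N_0$, by~\eqref{N0}.

\paragraph{3. If $r$ is odd, $\beta>\beta_0$ and $\eta\ge1$, we achieve $F_2$.}
Now $J=R$ and $Q=\eta\beta^2\ge\beta_0^2$. Use the ball scheme with $\alpha=\eps\beta e^{-b/2}$, $\rho=\alpha/Q$ and $\kappa=\lfloor k/12\rfloor$. Since $b\le\ln\beta$, we have $1\le\alpha\le\sqrt Q$. Since $b\le r$, we have $1/\rho\le C^rd/m$, and so $L\le C^rF_2$. The definition of $k$ gives $\eta^k\le e^{bR}$ and $k\le R$. Hence
\[
(Q/\alpha^2)^{3\kappa}\le(\eta e^b\eps^{-2})^{k/4}\le e^{bR/2}\eps^{-R/2}.
\]
There are at most $3Q\le3e^R$ trials, so Lemma~\ref{mixed} gives $Z\le3e^R(C\sqrt\eps)^RN\le N_0$.

\medskip
These cases suffice. If $\beta\le\beta_0$, then $\eta\ge\beta_0^{-2}$ and $dk\ge m^2\eta/\ln(e+\eta)\ge cm^2$, so $F_2\le C^rF_1$. If $\beta>\beta_0$, we achieve both $F_1$ and $F_2$ unless $r$ is odd and $\eta<1$. In that case $dk\le m^2$, so $F_1\le F_2$. \qed

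\subsection{Proof of the Upper Bounds in Theorem~\ref{small}}

Here $\tau$ and $\log p$ are $\tilde O(1)$. Taking all balls of radius $\lceil r/2\rceil$ as buckets, as in~\cite{fuzzy}, gives
\begin{equation}\label{hash}
f=\tilde O(d^{\lceil r/2\rceil}).
\end{equation}
Together with the next lemma, this proves the upper bounds in (a) and (b).

\begin{lemma}\label{Gub}
In the setting of Theorem~\ref{small}, $f=\tilde O(G)$.
\end{lemma}

\begin{proof}
If $n\le d^r$, then $G=\sqrt p$ and the all-pairs algorithm suffices. Assume $\nu>r$, and set
\[
\Pi=(\log_2d)^{100},\qquad\rho=G^{-1/r}/\Pi,\qquad H=\lceil10\nu\rceil.
\]
By~\eqref{hash} we may assume $\rho d\ge1$.

For odd $r$, use the subcube scheme. For even $r$, first append a parity bit to each point, which makes all close distances even and keeps them at most $r$. Let $h=\lceil H/\rho^2\rceil$ and make $h^t$ trials. In each trial, color the coordinates independently and uniformly with $h$ colors. Two points share a bucket if they have the same parity on every color class. A close pair does so with probability at least $h^{-t}$. For either parity of $r$, the number of trials $L$ satisfies $L=\tilde O(G)$ and $L\le\rho^{-2r}$.

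Say that a set $y$ of coordinates \emph{collides} in a trial if points that differ exactly on $y$ share a bucket. Put $\bar\jmath=j$ for odd $r$ and $\bar\jmath=2\lceil j/2\rceil$ for even $r$. Given the random choices on any set $U$ of coordinates,
\begin{equation}\label{collide}
\Pr[y\text{ collides}]\le\rho^{\bar\jmath}\qquad\text{if }j=|y\setminus U|\le H.
\end{equation}
This is clear for subcubes. For parities, the colors that occur an odd number of times on $y\setminus U$ must form a prescribed set $\sigma$, with $|\sigma|\equiv j\pmod2$. Choosing a position for each color of $\sigma$ and pairing the other positions bounds the probability by $(j/h)^{(j+|\sigma|)/2}\le\rho^{\bar\jmath}$.

Let $M=\max_{j\ge0}\rho^{\bar\jmath}\min\{n,d^j\}$. For admissible $j$, the definition of $G$ gives $\rho^j\min\{n,d^j\}\le\Pi^{-j}Gn/p$. Let $j_0$ be the largest admissible integer not exceeding $\nu$, so $j_0\ge\max\{r,\nu-2\}\ge\nu/3$. Since $\rho d\ge1$, indices below $j_0$ do not increase the maximum. Hence $M\le\Pi^{-\nu/3}Gn/p$.

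Fix a trial and $x\in S$. Let $Z_x$ count the points of $S\cap\Ball(x,H)$ in the bucket of $x$, and let $q=\lceil\log_2(nL)\rceil=O(r\log^2d)$. Expand $\E Z_x^q$ over $q$-tuples of differences from $x$. Apply~\eqref{collide} to each difference in turn, with $U$ the union of the earlier ones. As $|U|\le qH$, at most $\min\{n,2(eq)^Hd^j\}$ differences have exactly $j$ coordinates outside $U$. Therefore $\E Z_x^q\le(2(H+1)(eq)^HM)^q$. Taking the maximum over all $nL\le2^q$ choices of point and trial,
\[
\E\max Z_x\le4(H+1)(eq)^HM\le(\log_2d)^{3H}M\le Gn/p.
\]

Let $\Phi$ count, over all trials, the ordered pairs of $S$ that share a bucket and have distance more than $H$. By~\eqref{collide}, $\E\Phi\le Ln^2\rho^H$. An admissible $j\in[\nu,\nu+2]$ has $P_j=p$ and $r+j\le4\nu$, so $\rho^{4\nu}\le1/p$. With $L\le\rho^{-2\nu}$ this gives $\E\Phi\le(n/p)^2$. A bucket with $z$ points of $S$ has $z^2\le z\max Z_x+\Phi$, so $z\le\max Z_x+\sqrt\Phi$. Thus $Z\le2Gn/p$, and Lemma~\ref{scheme} applies.
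\end{proof}

For (c), define $\rho$ by $\rho d=d^{1-\gamma-(t+1)/\nu}$. If $\rho d<1$, then~\eqref{hash} suffices. Otherwise use the ball scheme with $\kappa=0$, which has $L=O(d^t/\rho)=O(d^{\,t+\gamma+(t+1)/\nu})$. There are $O(d)$ trials, and each bucket is a union of $O(d^t)$ subcubes. Lemma~\ref{shift} with $a=\nu$ gives $Z=O(d^{t+1}\nu(\rho d)^\nu)=\tilde O(n/p)$. \qed

\section{The Lower Bound}

For $A,X\subseteq\bits$, let $W(A,X)$ be the number of $r$-step walks in the cube that have all vertices in $X$ and both ends in $A$. We begin by extracting a single set from a covering.

\begin{lemma}\label{reduce}
Suppose $\log_2n\ge50r/\delta$, and let $K=4(r+1)/\delta$. For every $j$ there are nonempty sets $A\subseteq X$ such that
\[
W(A,X)\ge\frac\delta{4f}\Bigl(\frac de\Bigr)^r|A|\qquad\text{and}\qquad|A\cap\Ball(x,j)|\le Kf\,\frac{\max\{n,B(d,j)\}}p\quad\text{for all }x\in X.
\]
\end{lemma}

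\begin{proof}
Apply a uniformly random automorphism of the cube to an optimal covering. It is still an optimal covering, and now all pairs at distance $r$ are covered with the same probability $\pi$.

We claim $\pi\ge\delta/2$. Let $a=\lfloor\log_2n\rfloor$. Take an $n$-set that contains a subcube of dimension $a$ and lies in a subcube of dimension at most $a+1$. It has at least $2^{a-1}\binom ar$ pairs at distance $r$, and at most $2^{a+3}\binom a{r-1}$ pairs at smaller distances. The ratio of the second number to the first is $16r/(a-r+1)\le\delta/2$, which proves the claim.

A uniformly random input shows that $\E\sum_i|A_i|\le f2^d$. Next take as input a set containing $\Ball(x,j)$, or a random $n$-subset of this ball if it has more than $n$ points. This shows that
\[
\E\max_i|A_i\cap\Ball(x,j)|\le f\max\{n,B(d,j)\}/p.
\]
Let $X$ be the set of $x$ for which the maximum is at most $K$ times this bound. Each point lies outside $X$ with probability at most $1/K$.

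The cube has at least $2^d(d/e)^r$ directed shortest paths of length $r$. Each of them lies in $X$ and has both ends in a common $A_i$ with probability at least $\delta/2-(r+1)/K=\delta/4$. So $\E\sum_iW(A_i,X)\ge(\delta/4)2^d(d/e)^r$. Comparing with $\E\sum_i|A_i|$ gives an outcome and an index $i$ for which $A=A_i\cap X$ works.
\end{proof}

\subsubsection*{Proof Strategy}

The lower bound reduces to the following local isoperimetric inequality.

\begin{theorem}\label{local}
In the setting of Theorem~\ref{main}, let $A\subseteq X$ satisfy $|A\cap\Ball(x,J)|\le N$ for all $x\in X$. Then $W(A,X)\le C^r|A|\,d^r/F$.
\end{theorem}

We attach to $A$ a potential that measures how much of $A$ is near each point. Where $A$ does not grow too fast, the edges of the cube split into \emph{flat} edges, which form a graph of small norm, and \emph{steep} edges, few of which go up from any vertex. A step up and a step down together contribute about $dk$ choices. A walk of odd length cannot consist entirely of such pairs, which explains the role of parity.

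To get the logarithmic factor for odd $r$, we classify points by the radius up to which $A$ grows quickly around them. A larger radius allows more steep edges. However, it also uses up more of the budget $N$, which leaves fewer choices for the unpaired step.

\subsection{Counting walks with a potential}

For $0<\lambda\le1/4$ and an integer $1\le j\le d$, define
\[
\Psi(x)=\sum_{y\in A,\ \dist(x,y)<j}\lambda^{\dist(x,y)}.
\]
Call $x$ \emph{$(\lambda,j)$-tame} if $\Psi(x)>0$ and $\lambda^j|A\cap\Ball(x,j)|\le\Psi(x)$.

\begin{lemma}\label{tame}
Let $Y$ be a set of $(\lambda,j)$-tame points.
\begin{enumerate}[(a)]
\item The graph $\Gamma_1[Y]$ has an orientation with all out-degrees at most $4j/\lambda$.
\item $W(A,Y)\le C^r|A|\,(j/\lambda+\sqrt{dj})^r$.
\item If $r$ is odd, $\lambda^2\ge j/d$, and $\Gamma_1[Y]$ has an orientation with out-degrees at most $\mu$, then
\[
W(A,Y)\le C^r|A|\,(dj)^t\bigl(\mu+j+j\lambda^{-2}\sqrt{j/d}\bigr).
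\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in Y$, let $x^i$ be $x$ with coordinate $i$ flipped, and put $\phi_i=\Psi(x^i)/\Psi(x)$. Separating the points $y$ according to whether $y_i=x_i$ gives
\[
\Psi(x^i)\le\lambda\Psi(x)+\lambda^{-1}\sum_{y\in A\cap\Ball(x,j),\ y_i\ne x_i}\lambda^{\dist(x,y)}.
\]
Each $y$ occurs in this sum for at most $j$ values of $i$. By tameness, the total weight of $A\cap\Ball(x,j)$ is at most $2\Psi(x)$. Hence
\begin{equation}\label{key}
\sum_{i=1}^d\max\{\phi_i-\lambda,0\}\le2j/\lambda.
\end{equation}
Orienting each edge toward larger $\Psi$, with ties broken arbitrarily, proves (a).

Call an edge of $\Gamma_1[Y]$ \emph{steep} if the values of $\Psi$ at its ends differ by a factor greater than $1/(2\lambda)$, and \emph{flat} otherwise. A steep edge going up from $x$ contributes at least $1/(4\lambda)$ to~\eqref{key}, so there are at most $8j$ of them. The matrix $U$ of upward steep steps has row sums at most $8j$ and column sums at most $d$, so $\|U\|\le\sqrt{8dj}$.

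A flat edge has $\phi_i\ge2\lambda$, so $\phi_i-\lambda\ge\phi_i/2\ge\lambda$. By~\eqref{key}, the flat graph has degrees at most $2j/\lambda^2$, and its adjacency matrix $T_0$ satisfies $T_0\Psi\le(4j/\lambda)\Psi$ on $Y$. Thus $\|T_0\|\le4j/\lambda$. Part (b) follows from
\[
W(A,Y)=\bigl\langle1_{A\cap Y},\,(U+U^{\mathsf T}+T_0)^r\,1_{A\cap Y}\bigr\rangle.
\]

For (c), expand the power into $3^r$ words, and bound the number of walks that follow each word. We may count a walk from either of its ends.
\begin{itemize}
\item With no flat step, at least $t+1$ steps go up as seen from one of the ends. This gives at most $|A|(8j)^{t+1}d^t$ walks.
\item With one flat step and $t$ steps each up and down, count from the end that makes the flat step agree with the given orientation. This gives at most $2|A|(8dj)^t\mu$ walks.
\item With one flat step and unequal numbers up and down, we get at most $|A|(8j)^{t+1}d^{t-1}\cdot2j/\lambda^2$ walks. Here we use $j/d\le\sqrt{j/d}$.
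\item With two or more flat steps, use operator norms and $j/\lambda\le\sqrt{dj}$. This gives at most $C^r|A|(j/\lambda)^2(dj)^{t-1/2}$ walks. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{local}]
We may assume that every point of $X$ is within distance $r$ of $A$, so that $\Psi\ge\lambda^r$ on $X$ whenever $j>r$. Recall that $N=\beta^J$, $r\le J/6$ and $\beta^r\le e^{2J}$. If $\lambda\le e^{-4}/\beta$, then $\lambda^{J-r}N\le e^{-4(J-r)}\beta^r\le1$. Therefore
\begin{equation}\label{alltame}
\text{every point of $X$ is $(\lambda,J)$-tame when }\lambda\le e^{-4}/\beta.
\end{equation}
Lemma~\ref{tame}(b) now gives $W(A,X)\le C^r|A|m^r(1+\sqrt\eta)^r$. Since $m^r=d^r/F_1$, this settles the case $\eta\le e^{64}$.

Assume $\eta>e^{64}$. We prove that $W(A,X)\le C^r|A|(dk)^tm^{r-2t}=C^r|A|d^r/F_2$. Put
\[
\theta=\eta^{1/16}>e^4,\qquad\lambda_1=\frac1{\beta\theta^2},\qquad j_i=2^i\lceil40k\rceil\quad(i\ge0).
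\]
Since $d/J=\eta\beta^2$, every $j\le J$ satisfies
\begin{equation}\label{lam1}
\lambda_1^2\ge j/d\qquad\text{and}\qquad j\lambda_1^{-2}\sqrt{j/d}\le m\theta^{-4}.
\end{equation}
Since $\ln(e+\eta)\le17\ln\theta$, the definition of $k$ gives
\begin{equation}\label{ji}
j_i\ln\theta\ge2^{i+1}J\min\{\ln\theta,b\}\ge2J.
\end{equation}

For $u\in A$, let $j(u)$ be the largest integer $j\in[0,J/2]$ with $|A\cap\Ball(u,j)|\ge(\beta\theta)^j$. The \emph{class} of $u$ is the least $i$ with $j(u)<j_i$. Let $Y_i$ consist of the points of $X$ within distance $r$ of a point of class $i$. Every walk stays in the set $Y_i$ given by the class of its first vertex, so $W(A,X)\le\sum_iW(A,Y_i)$.

From $(\beta\theta)^{j(u)}\le\beta^J$ and $j(u)\le J$ we get $j(u)\ln\theta\le J\min\{\ln\theta,\ln\beta\}$. If $u$ has class $i\ge1$, then $j(u)\ge j_{i-1}$. Comparing with~\eqref{ji}, we see that $\min\{\ln\theta,b\}$ can equal neither $\ln\theta$ nor $\ln\beta$. Hence $r$ is odd, this minimum is $r$, and
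\begin{equation}\label{class}
2^ir\le\frac{j(u)\ln\theta}J\le\min\{\ln\theta,\ln\beta\}.
\end{equation}

\medskip\noindent\textsc{Claim 1.} \emph{For each $i$ there is $j\le\min\{J,3j_i\}$ such that all points of $Y_i$ are $(\lambda_1,j)$-tame.}

If $j_i>J/3$, take $j=J$ and use~\eqref{alltame}. Otherwise take $j=j_i$. By~\eqref{ji}, (P1) and (P3), we have $j\ln\theta\ge r\ln(d/r)\ge16r\ln\theta$, so $j>r$. Let $x$ be within distance $r$ of a point $u$ of class $i$. Since $j(u)<j+r\le J/2$,
\[
|A\cap\Ball(x,j)|\le|A\cap\Ball(u,j+r)|<(\beta\theta)^{j+r}.
\]
Now $\Psi(x)\ge\lambda_1^r$, and $x$ is tame because
\[
\lambda_1^{j-r}(\beta\theta)^{j+r}=\theta^{-j}(\beta^2\theta^3)^r\le e^{-2J}(d/J)^r\le1.
\]

\medskip
If $r$ is even, only class $0$ occurs. Claim 1, Lemma~\ref{tame}(b) and~\eqref{lam1} then give $W(A,X)\le C^r|A|(dk)^{r/2}$, as required. From now on let $r$ be odd, and write $\zeta_0=1$ and $\zeta_i=\exp(-2^ir)$ for $i\ge1$.

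\medskip\noindent\textsc{Claim 2.} \emph{The graph $\Gamma_1[Y_i]$ has an orientation with out-degrees at most $Cm\zeta_i$.}

For $i=0$ this follows from~\eqref{alltame} and Lemma~\ref{tame}(a). For a nonempty class $i\ge1$, put $\lambda=e^{-8}/(\beta\zeta_i)$. By~\eqref{class}, $\lambda\le e^{-8}$. It suffices to show that $Y_i$ is $(\lambda,J)$-tame, since $4J/\lambda=4e^8m\zeta_i$.

Let $x$ be within distance $r$ of a point $u$ of class $i$, and let $a=j(u)\le J/2$. Since $a+r<J$, the potential with parameters $(\lambda,J)$ satisfies $\Psi(x)\ge\lambda^{a+r}(\beta\theta)^a$. So $x$ is tame provided that
\[
(\lambda\beta)^{J-a}\le\lambda^r\theta^a.
\]
By~\eqref{class}, the left side is at most $e^{-4J}\zeta_i^{-J}\le e^{-4J}\theta^a$. Also $\lambda^r\ge e^{-8r}\beta^{-r}\ge e^{-4J}$. This proves the claim.

\medskip
For each nonempty class, apply Lemma~\ref{tame}(c) with $\lambda_1$, the value $j\le C2^ik$ from Claim 1, and the orientation from Claim 2. Both $j\le m/\beta$ and $m\theta^{-4}$ are at most $m\zeta_i$; for $i\ge1$ this is~\eqref{class}. Using~\eqref{lam1}, we obtain
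\[
W(A,X)\le C^r|A|\,(dk)^t\,m\sum_{i\ge0}2^{it}\zeta_i.
\]
For $i\ge1$ we have $2^{it}\zeta_i\le(2^ie^{-2^i})^r\le2^{-i}$, so the sum is at most $2$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. For large $d$, Lemma~\ref{reduce} applies. If $Kf>(d/r)^r$, then $f\ge F/(2^rK)$ by (P4). Otherwise use the lemma with $j=J\le R$. The resulting sets have $|A\cap\Ball(x,J)|\le Kfn/p\le N$ on $X$. Theorem~\ref{local} gives $\frac\delta{4f}(d/e)^r\le C^rd^r/F$, and so $f\ge\delta c^rF$. \qed

\subsection{Distance correlations and the Lower Bounds in Theorem~\ref{small}}

For small inputs we must use a prescribed radius with no loss in the exponent. Let $T$ be the adjacency matrix of the cube. For a nonempty set $A$, put $w_j=\langle1_A,T^j1_A\rangle/|A|$. Let $a_j$ be the average, over $x\in A$, of the number of points of $A$ at distance exactly $j$ from $x$.

We use the following theorem of Sa\u{g}lam~\cite{Saglam}. If $T$ is a symmetric nonnegative matrix, $u$ is a nonnegative unit vector, and $j\ge i\ge1$ have the same parity, then $\langle u,T^ju\rangle^{1/j}\ge\langle u,T^iu\rangle^{1/i}$. For even $j$ the inequality holds for all $1\le i\le j$, by the spectral theorem and H\"older's inequality.

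\begin{lemma}\label{corr}
If $j$ is admissible and $w_r^{1/r}\ge j\sqrt d$, then $a_j\ge w_r^{j/r}/(2\,j!)$.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. Otherwise let $\omega=w_j^{1/j}$. Then $\omega\ge w_r^{1/r}\ge j\sqrt d$ and $w_{j-2}\le\omega^{j-2}$. If a walk uses a coordinate twice, deleting those two steps leaves a walk with the same ends. Hence
\[
\omega^j=w_j\le j!\,a_j+\binom j2d\,w_{j-2}\le j!\,a_j+\omega^j/2.\qedhere
\]
\end{proof}

\paragraph{Parts (a) and (b).}
Choose an admissible $j\le\max\{r,\nu+2\}=O(r\log d)$ that attains the maximum defining $G$. Lemma~\ref{reduce} gives a set $A$ with
\[
w_r\ge\frac\delta{4f}\Bigl(\frac de\Bigr)^r\qquad\text{and}\qquad|A\cap\Ball(x,j)|\le\ell:=\frac{2Kfd^j}{P_j}\quad\text{for all }x\in A.
\]
If $w_r^{1/r}<j\sqrt d$, then $f=\tilde\Omega(d^{r/2})$. Otherwise Lemma~\ref{corr} gives $w_r^{j/r}\le2\,j!\,\ell$. This rearranges to $f^{1+j/r}\ge(c_{r,\delta}/j)^jP_j$, so $f=\tilde\Omega(G)$. Thus $f=\tilde\Omega(\min\{G,d^{r/2}\})$ for every $r$, which proves (a).

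If $p\le\sqrt{nd^r}$, then $P_i\le p\sqrt{d^i/n}\le d^{(r+i)/2}$ for every $i$. So $G\le d^{r/2}$, and the same bound gives (b) in this case. If $r=1$, all points of $A$ are $(\lambda,j)$-tame for $\lambda=\ell^{-1/j}/4$, because $\Psi\ge1$ on $A$. Lemma~\ref{tame}(a) gives $w_1\le32j\ell^{1/j}$, which again rearranges to $f=\tilde\Omega(G)$.

\paragraph{Part (c).}
Here $\nu>r$ and $\gamma>1/2$, and we may assume $f\le d^r$. Apply Lemma~\ref{reduce} with $j=\lfloor\nu\rfloor$, so that $|A\cap\Ball(x,j)|\le\ell:=2Kd^rn/p$ on $X$. Every vertex of a walk counted by $W(A,X)$ is within distance $t<j$ of $A$. It is therefore $(\lambda,j)$-tame for $\lambda=\ell^{-1/(j-t)}/4$. Since $j-t\ge\nu-t-1\ge\nu/3$, we have $d\lambda=\tilde\Omega(d^{\,\gamma-Cr/\nu})$.

If $\lambda^2\ge j/d$, parts (a) and (c) of Lemma~\ref{tame} give $W(A,X)=\tilde O(|A|d^t/\lambda)$, so $f=\tilde\Omega(d^t\cdot d\lambda)$. Otherwise part (b) gives $f=\tilde\Omega((d\lambda)^r)$. This also suffices, because $\gamma r\ge t+\gamma$. \qed

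\section{Discussion and Future Work}

Theorem~\ref{main} answers the first open question of~\cite{BR}. The optimal buckets are those with the most close pairs subject to a bound on their intersection with small Hamming balls, and they can be far larger than the input. The following questions remain.

\paragraph{Open Questions.}
\begin{enumerate}
\item We have not determined the exponent of $d$ when $r\ge3$ is odd, $n$ is polynomial in $d$, and $p>\sqrt{nd^r}$. Besides Theorem~\ref{small}(c), our proofs give $\tilde\Omega(\min\{G,d^{r/2}\})\le f\le\tilde O(\min\{G,d^{(r+1)/2}\})$ there. Closing the gap seems to require a sharp form of Lemma~\ref{corr} for $w_r$ below $d^{r/2}$.
\item Are the additional logarithmic factors in Theorem~\ref{main} necessary when $\delta=1$ or $n<p\log_2p$?
\item The factor $2^{O(r)}$ hides the answer when $\log(n/p)=\Theta(d)$. What is the base of the exponential in that range?
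\item As in~\cite{BR}, our lower bounds count points. Do they extend to protocols that send arbitrary bits?
\end{enumerate}

\appendix
\section{Parameter Estimates}\label{params}

\begin{proof}[Proof of Proposition~\ref{facts}]
(P1) The first inequality follows from $d^{r\log_2d}\le n\le2^d$. Since $n\le(d+1)^{R+1}$, we have $R\ge r\ln d$ for large $d$, and so $Q^r\le e^R$. Also $\lfloor\ln N\rfloor\ge\frac12r\ln(d/r)$. Hence $J\ge\frac12r\ln(d/r)$.

(P2) We have $(d/R)^R\le B(d,R)\le n$. If $R<d$, then $n<B(d,R+1)\le(eQ)^{R+1}$. The case $R=d$ is immediate.

(P3) Since $J\le\ln N$, we have $\beta\ge e$. If $J<R$, then $\beta\le e^2$. If $J=R$, then $\beta^R\le e^{2R}(eQ)^{R+1}\le(e^5Q)^R$. The other inequalities follow from $\eta=d/(\beta^2J)$ and $J/r\to\infty$.

(P4) We have $k\ge J/\ln(e+\eta)\ge J/\ln(d/r)\ge r/2$. Next, $ed/k\le e\eta\beta^2\ln(e+\eta)\le\beta^2(e+\eta)^3$. Together with $k\le J$ and $k\ln(e+\eta)\le J\ln\beta$, this gives $k\ln(ed/k)\le5J\ln\beta=5\ln N$. The bounds on $F$ follow from $r\le m\le e^5d$ and $r/2\le k\le d$.
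\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\asymp$ hide constants depending on $\gamma$. By (P1) and (P2), $N^{1/R}\asymp Q^{1-\gamma}$. Since $n\ge2^R$, we have $J\asymp R$, and if $J<R$ then $Q\asymp1$. Hence $\beta\asymp Q^{1-\gamma}$, $d/m\asymp Q^\gamma$ and $\eta\asymp Q^{2\gamma-1}$.

If $\gamma\le1/2$, then $dk=O(m^2)$, so $F$ agrees with $F_1$ up to $2^{O(r)}$. If $\gamma>1/2$, then $dk=\Omega(m^2)$, so $F$ agrees with $F_2$. In that case $\ln\beta\asymp\ln(e+\eta)\asymp\ln(eQ)$. Thus $k\asymp R$ for even $r$, and $k\asymp R\min\{1,r/\ln(eQ)\}$ for odd $r$.
\end{proof}

\section{A Norm Inequality for Noisy Restrictions}

\begin{proposition}\label{norm}
Let $Q$ be sufficiently large, $2\le s\le3$, $q=s+5/\ln Q$ and $\rho=Q^{1/s-1}$. For every $u:\bits\to[0,\infty)$ and a $\rho$-random $I$,
\[
\E\sum_{z\in\{0,1\}^{\bar I}}\Bigl(\sum_xu(x)\rho^{\dist(x_{\bar I},z)}\Bigr)^q\le(1+C/Q)^d\Bigl(\sum_xu(x)^s\Bigr)^{q/s}.
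\]
\end{proposition}

\begin{proof}
For $d=1$ we may assume that $u$ takes the values $1$ and $y\le1$. Using $2\le q\le4$ and $\rho^2\le1/Q$, the left side is
\[
\rho(1+y)^q+(1-\rho)\bigl[(1+\rho y)^q+(y+\rho)^q\bigr]\le1+y^q+46\rho y+16/Q.
\]
Here we used $(1+v)^q\le1+15v$ on $[0,1]$ and $(y+\rho)^q\le y^q+16\rho(y+\rho)$. Since $(1+y^s)^{q/s}\ge1+(q/s)y^s$, it suffices to prove
\[
y^q+46\rho y\le(q/s)y^s+C/Q.
\]
If $y>Q^{-1/5}$, then $y^q\le y^s$ and $46\rho y\le46Q^{-1/10}y^s\le(q/s-1)y^s$. If $y\le Q^{-1/5}$, then $y^q\le y^s/e$. In this case $46\rho y\le C/Q$ when $y\le92Q^{-1/s}$, and $46\rho y\le y^s/2$ otherwise.

For general $d$, the left side is $\|V^{\otimes d}u\|_q^q$. Here $V$ is the one-coordinate map into functions on $\{0,1,*\}$, and these three points have weights $1-\rho$, $1-\rho$ and $\rho$. Let $v_a=V^{\otimes(d-1)}u(\cdot,a)$ for $a\in\{0,1\}$. The case $d=1$ and the triangle inequality in $L^{q/s}$ give
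\[
\|V^{\otimes d}u\|_q^q\le(1+C/Q)\,\|v_0^s+v_1^s\|_{q/s}^{q/s}\le(1+C/Q)\bigl(\|v_0\|_q^s+\|v_1\|_q^s\bigr)^{q/s}.
\]
Induction on $d$ completes the proof.
\end{proof}

\end{document}
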